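\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\prim}{\mathrm{prim}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title[Escape of mass via Siegel's formula]{Escape of mass with high entropy via Siegel's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kadyrov and Kim showed that the entropy bound for escape of mass on the space of unimodular lattices is sharp for diagonal elements with two eigenvalues. We give a short proof which treats all dimensions at once. It rests on Siegel's formula and mixing, and uses neither the parametric geometry of numbers nor Hausdorff dimension.
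\end{abstract}
\maketitle

\section{Introduction}
Fix integers $m,n\geq1$, and let $X_{m+n}=\SL_{m+n}(\bR)/\SL_{m+n}(\bZ)$ be the space of lattices of covolume one in $\bR^{m+n}$. We study probability measures on this space which are invariant under left translation by
\[
a=\begin{pmatrix} e^{1/m}I_m & \\ & e^{-1/n}I_n\end{pmatrix}.
\]
Weak$^\ast$ limits are taken against compactly supported continuous functions, so mass can be lost in the limit. Kadyrov, Kleinbock, Lindenstrauss, and Margulis bounded the loss in terms of entropy. They work with $a^{mn}$; in terms of $a$, their result reads as follows.

\begin{thm}[{\cite[Theorem 1.4]{KKLM17}}]\label{Thm_KKLM}
Let $h>0$. If $\mu$ is a weak$^\ast$ limit of $a$-invariant probability measures on $X_{m+n}$, each of entropy at least $h$, then $\mu(X_{m+n})\geq h-(m+n-1)$.
\end{thm}

The cases $m+n=2$ and $m+n=3$ go back to \cite{ELMV12} and \cite{EK12}. Sharpness of the bound, conjectured in general in \cite{KKLM17}, is due to Kadyrov \cite{Kad12} for $\min(m,n)=1$ and to Kim \cite{Kim24} for $(m,n)\neq(1,1)$; see \cite{KP17} for groups of rank one. Kim derives it from a Hausdorff dimension estimate, which comes from the variational principle of Das, Fishman, Simmons, and Urba\'nski \cite{DFSU24}. Mor \cite{Mor25} has announced the sharp value of the entropy in the cusp for every diagonal flow, with a lower bound that draws on Solan's extension \cite{Sol21} of that principle.

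The purpose of this note is to give a direct proof of the theorem of Kadyrov and Kim, and of its corollary, for all $m$ and $n$.

\begin{thm}\label{Thm_main}
There are $a$-invariant probability measures $\mu_1,\mu_2,\dots$ on $X_{m+n}$ such that $\mu_k\to0$ in the weak$^\ast$ topology and $h_{\mu_k}(a)\to m+n-1$.
\end{thm}

\begin{cor}\label{Cor_main}
Let $m+n-1\leq h\leq m+n$. Then there are $a$-invariant probability measures $\nu_1,\nu_2,\dots$ on $X_{m+n}$ which converge weak$^\ast$ to a measure of total mass $h-(m+n-1)$ and satisfy $h_{\nu_k}(a)\to h$.
\end{cor}

Following \cite{Kad12,KP17}, we use mixing to join long excursions into the cusp. The difficulty is to find enough excursions of length $T$ that begin and end in a fixed compact set. It is easy to prescribe one lattice vector that becomes short and then recovers, but the rest of the lattice must return as well. In \cite{Kad12} this is checked, for $n=1$, by counting rational approximations, and in \cite{Kim24} all the successive minima are controlled by a template.

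Our observation is that an invariant measure does this work for us. A random lattice containing a given primitive vector $v$ is carried by $a^T$ to a random lattice containing $a^Tv$. If $v$ and $a^Tv$ both have length about $1$, then each of the two lattices lies in a fixed compact set with probability at least $3/4$. Hence both do with probability at least $1/2$, however large $T$ is. We also shorten the joining argument: disjoint boxes around the starting points of the excursions give a map onto a full shift, from which the entropy can be read off.

Theorem \ref{Thm_KKLM} plays no part in the construction. It serves only to show that the entropies are not too large, and Remark \ref{Rem_upper} gives a direct proof of that too.

\textit{Structure of the paper.}
Section \ref{Sec2} bounds the Haar measure of the set of excursions from below. Section \ref{Sec3} turns these excursions into an invariant measure. Theorem \ref{Thm_main} and Corollary \ref{Cor_main} are deduced in Section \ref{Sec4}.

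\section{Measure estimates using Siegel's formula}\label{Sec2}
The aim of this section is to show that a random lattice starts an excursion of length $T$ with probability $\gg e^{-T}$.

Write $d=m+n$, $G=\SL_d(\bR)$, $\Gamma=\SL_d(\bZ)$, and $X=G/\Gamma$, and let $m_X$ be the $G$-invariant probability measure on $X$. We use the supremum norm $\|\cdot\|$ for vectors and matrices. For $x\in X$, let $x_\prim$ be the set of primitive vectors of $x$, and let $\lambda_1(x)$ be the least norm of a nonzero vector of $x$. Implied constants depend only on $m$ and $n$.

Let $H\cong\SL_{d-1}(\bR)\ltimes\bR^{d-1}$ be the stabilizer in $G$ of the first basis vector $e_1$. Since $H\cap\Gamma\cong\SL_{d-1}(\bZ)\ltimes\bZ^{d-1}$ is a lattice in $H$, the orbit $H\bZ^d\subset X$ carries an $H$-invariant probability measure $\sigma$. For a nonzero vector $v=ge_1$ with $g\in G$, put $\sigma_v=g_\ast\sigma$. This does not depend on the choice of $g$, and therefore
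\begin{equation}\label{Eq_equiv}
g_\ast\sigma_v=\sigma_{gv}\qquad\text{for all } g\in G \text{ and } v\neq0.
\end{equation}

We need the following classical form of Siegel's formula \cite{Sie45}, which comes from Weil's unfolding argument \cite{Wei46}; see also \cite[Section 7]{MS10}.

\begin{thm}[Siegel's formula]\label{Thm_Siegel}
There is $c_d>0$ such that, for all Borel sets $F\subset X$ and $R\subset\bR^d\smallsetminus\{0\}$,
\[
\int_F\#(x_\prim\cap R)\,dm_X(x)=c_d\int_R\sigma_v(F)\,dv.
\]
\end{thm}
\begin{proof}
Integrate $\mathbf 1_R(ge_1)\mathbf 1_F(g\bZ^d)$ against the invariant measure on $G/(H\cap\Gamma)$ in two ways. Fibering over $G/\Gamma$, with fiber $\Gamma/(H\cap\Gamma)\cong\bZ^d_\prim$, gives the left side. Fibering over $G/H\cong\bR^d\smallsetminus\{0\}$, with fiber $H/(H\cap\Gamma)$, gives the right side.
\end{proof}

For $T\in\bN$, define
\[
R_T=\left\{(v_+,v_-)\in\bR^m\times\bR^n:\ \tfrac12\leq e^{T/m}\|v_+\|\leq1,\ \ \tfrac12\leq\|v_-\|\leq1\right\}.
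\]
This set has volume $(2^m-1)(2^n-1)e^{-T}\geq e^{-T}$. If $v\in R_T$, then both $v$ and $a^Tv$ lie in the shell $S=\{w\in\bR^d:\frac12\leq\|w\|\leq1\}$, and
\begin{equation}\label{Eq_short}
\|a^tv\|\leq\max\left(e^{-(T-t)/m},e^{-t/n}\right)\qquad\text{for }0\leq t\leq T.
\end{equation}

\begin{prop}\label{Prop_measure}
There is a compact set $K\subset X$ such that, for every $T\in\bN$, the set
\[
E_T=\{x\in K\cap a^{-T}K:\ x\cap R_T\neq\varnothing\}
\]
satisfies $m_X(E_T)\gg e^{-T}$.
\end{prop}
\begin{proof}
Choose compact sets $K_0\subset X$ and $Q\subset G$ with $\sigma(K_0)\geq3/4$ and $S\subset Qe_1$, and put $K=QK_0$. Then $\sigma_w(K)\geq3/4$ for all $w\in S$. For $v\in R_T$, we apply this to $w=v$ and $w=a^Tv$, and obtain from \eqref{Eq_equiv} that
\[
\sigma_v(K\cap a^{-T}K)\geq\sigma_v(K)+\sigma_{a^Tv}(K)-1\geq\tfrac12.
\]
Since $K$ is compact, $M=\sup_{x\in K}\#(x\cap S)$ is finite. Theorem \ref{Thm_Siegel} now gives
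\[
M\,m_X(E_T)\geq\int_{K\cap a^{-T}K}\#(x_\prim\cap R_T)\,dm_X(x)\geq\frac{c_d}{2}e^{-T}.\qedhere
\]
\end{proof}

\section{Construction of invariant measures from excursions}\label{Sec3}
We now join the excursions of Proposition \ref{Prop_measure}, keeping the set $K$ fixed from here on. We use the basic properties of entropy \cite[Chapters 4 and 8]{Wal82} and the mixing of $a$ with respect to $m_X$ \cite{HM79}. Mixing is needed only in its topological form: if $O_1,O_2\subset X$ are nonempty and open, then $a^LO_1\cap O_2\neq\varnothing$ for all large $L$.

Let $P<G$ be the subgroup of matrices whose upper right $m\times n$ block is zero. For $r>0$, put
\[
U_r=\left\{\begin{pmatrix}I_m&A\\&I_n\end{pmatrix}:\|A\|\leq r\right\},\qquad
P_r=\{p\in P:\|p^{\pm1}-I_d\|\leq r\}.
\]
These sets are compact and closed under inversion, and $U_rU_s=U_{r+s}$. Both $U_rP_r$ and $P_rU_r$ are neighborhoods of the identity in $G$. Let $\kappa=\frac1m+\frac1n$. Conjugation by $a$ multiplies the upper right block by $e^\kappa$, multiplies the lower left block by $e^{-\kappa}$, and fixes the diagonal blocks. Hence
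\begin{equation}\label{Eq_conj}
a^tU_r=U_{e^{\kappa t}r}\,a^t\quad\text{and}\quad a^tP_r\subset P_r\,a^t\qquad\text{for }t\geq0.
\end{equation}

The next lemma is a version of the joining and shadowing lemmas in \cite[Sections 3 and 4]{Kad12} and \cite[Section 4]{KP17}.

\begin{lem}\label{Lem_join}
There is $L\in\bN$ such that, for all $x\in P_1K$ and $z\in K$, some $y\in P_1z$ satisfies $U_1y\subset a^LU_1x$.
\end{lem}
\begin{proof}
Choose $0<r\leq1/2$ with $P_rP_rU_r\subset U_1P_1$, and a symmetric open neighborhood $O$ of the identity with $O^2\subset P_rU_r$. Cover $P_1K$ by finitely many sets $Ox_i$. By mixing, there is $L$ with $e^{\kappa L}\geq4$ such that $a^LOx_i$ meets $Ox_j$ for all $i,j$.

Given $x$ and $z$, take $i,j$ with $x\in Ox_i$ and $z\in Ox_j$. Then $Ox_i\subset P_rU_rx$ and $Ox_j\subset P_rU_rz$, so $P_rU_rz$ meets $a^LP_rU_rx\subset P_ra^LU_rx$. It follows that $a^LU_rx$ meets $P_rP_rU_rz\subset U_1P_1z$. In other words, some $y\in P_1z$ lies in $U_1a^LU_rx$, and then
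\[
U_1y\subset U_2a^LU_rx=a^LU_{2e^{-\kappa L}+r}\,x\subset a^LU_1x.\qedhere
\]
\end{proof}

\begin{prop}\label{Prop_construction}
There is $C>0$ such that, for every $T\in\bN$, some compactly supported $a$-invariant probability measure $\mu_T$ on $X$ satisfies
\begin{enumerate}
\item $h_{\mu_T}(a)\geq d-1-C/T$;
\item $\mu_T(\{x:\lambda_1(x)\geq\eps\})\leq\big(C+d\log(1/\eps)\big)/T$ for all $0<\eps<1$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $L$ be as in Lemma \ref{Lem_join}; it does not depend on $T$. Put
\[
\delta=e^{-\kappa T},\qquad B=U_\delta P_1,\qquad b=a^{T+L}.
\]

\emph{Step 1: disjoint boxes.}
The set $B^{-1}B=P_1U_{2\delta}P_1$ lies within distance $O(\delta)$ of $P_1P_1$, which is a fixed compact subset of the submanifold $P$ of codimension $mn$. So its Haar measure in $G$ is $O(\delta^{mn})=O(e^{-dT})$. As $G$ is unimodular, $m_X(B^{-1}Bz)\ll e^{-dT}$ uniformly in $z\in X$. By Proposition \ref{Prop_measure}, there is therefore $c>0$, independent of $T$, such that $E_T$ cannot be covered by fewer than
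\[
N=\lceil ce^{(d-1)T}\rceil
\]
sets of the form $B^{-1}Bz$. Pick $N$ points of $E_T$ one at a time, each outside the sets $B^{-1}Bz$ of the points $z$ already picked. They form a set $Z\subset E_T$ for which the compact sets $Bz$, $z\in Z$, are pairwise disjoint.

\emph{Step 2: every itinerary occurs.}
The set
\[
Y=\{y\in X: b^jy\in BZ\text{ for all }j\geq0\}
\]
is compact, and $bY\subset Y$. For $y\in Y$, let $\pi(y)=(z_j)_{j\geq0}$ be the sequence in $Z$ determined by $b^jy\in Bz_j$. Since the boxes are compact and disjoint, $\pi$ is well defined and continuous, and it intertwines $b$ with the shift.

We claim that $\pi$ is onto the full shift. Given any sequence $(z_j)_{j\geq0}$ in $Z$, we define points $y_j\in P_1z_j$ inductively, starting from $y_0=z_0$. By \eqref{Eq_conj} we have $a^Ty_j\in P_1a^Tz_j\subset P_1K$, so Lemma \ref{Lem_join} provides $y_{j+1}\in P_1z_{j+1}$ with
\[
U_\delta y_{j+1}\subset U_1y_{j+1}\subset a^LU_1a^Ty_j=bU_\delta y_j.
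\]
Thus the nonempty compact sets $b^{-j}U_\delta y_j$ are nested. A point $y$ in their intersection satisfies $b^jy\in U_\delta y_j\subset Bz_j$ for all $j$, which proves the claim.

\emph{Step 3: entropy.}
Since $\pi$ is a continuous surjection of compact metric spaces, the uniform Bernoulli measure is the image of some probability measure $\nu_0$ on $Y$. Let $\nu$ be a limit point of the averages $\frac1J\sum_{j=0}^{J-1}b^j_\ast\nu_0$. It is a $b$-invariant probability measure on $Y$ with the same image under $\pi$, so $h_\nu(b)\geq\log N$. The probability measure
\[
\mu_T=\frac1{T+L}\sum_{t=0}^{T+L-1}a^t_\ast\nu
\]
is $a$-invariant and has compact support. Each $a^t_\ast\nu$ is $b$-invariant with the same entropy as $\nu$, and entropy is affine in the measure. Hence
\begin{equation}\label{Eq_entropy}
h_{\mu_T}(a)=\frac{h_{\mu_T}(b)}{T+L}=\frac{h_\nu(b)}{T+L}\geq\frac{(d-1)T+\log c}{T+L},
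\end{equation}
which gives (1).

\emph{Step 4: escape of mass.}
Let $y\in Y$. Write $y=gz$ with $g\in B$ and $z\in Z$, and take $v\in z\cap R_T$. For $0\leq t\leq T$, the lattice $a^ty$ contains the nonzero vector $(a^tga^{-t})a^tv$, and $a^tga^{-t}\in U_1P_1$ by \eqref{Eq_conj}. So \eqref{Eq_short} gives
\[
\lambda_1(a^ty)\leq C_1\max\left(e^{-(T-t)/m},e^{-t/n}\right),
\]
where $C_1\geq1$ depends only on $d$. Consequently $a^t_\ast\nu$ gives no mass to $\{\lambda_1\geq\eps\}$ when
\[
n\log(C_1/\eps)<t<T-m\log(C_1/\eps).
\]
At most $d\log(C_1/\eps)+L+1$ of the integers $0\leq t<T+L$ lie outside this range, and (2) follows.
\end{proof}

\begin{rem}
For $(m,n)\neq(1,1)$, the measures in \cite{Kim24} have the further property that their supports leave every compact set. This is not part of Theorem \ref{Thm_main}, and our measures do not have it: their supports all meet $U_1P_1K$.
\end{rem}

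\section{Proofs of Theorem \ref{Thm_main} and Corollary \ref{Cor_main}}\label{Sec4}
The two deductions below follow \cite{Kim24}.

\begin{proof}[Proof of Theorem \ref{Thm_main}]
Let $\mu_k$ be given by Proposition \ref{Prop_construction} with $T=k$. Every compact subset of $X$ is contained in $\{\lambda_1\geq\eps\}$ for some $\eps>0$, so $\mu_k\to0$ by (2). By (1), $\liminf_k h_{\mu_k}(a)\geq d-1$. Since every subsequence also tends to $0$, Theorem \ref{Thm_KKLM} (or Remark \ref{Rem_upper} below) gives $\limsup_k h_{\mu_k}(a)\leq d-1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor_main}]
Put $\theta=h-(d-1)\in[0,1]$ and $\nu_k=\theta m_X+(1-\theta)\mu_k$, with $\mu_k$ as above. Then $\nu_k\to\theta m_X$. The Haar measure has entropy $\kappa mn=d$ (see \cite[Theorem 7.9]{EL10}), so $h_{\nu_k}(a)=\theta d+(1-\theta)h_{\mu_k}(a)\to h$.
\end{proof}

\begin{rem}\label{Rem_upper}
The appeal to Theorem \ref{Thm_KKLM} can be replaced by a direct count. For each $y\in Y$, fix expressions $b^jy=g_jz_j$ with $g_j\in B$ and $z_j\in Z$, and put $s_j=g_{j+1}^{-1}bg_j$. The element $s_ja^{-T}$ lies in the fixed compact set $P_1U_1a^LU_1P_1$ and sends $a^Tz_j\in K$ to $z_{j+1}\in K$. As $\Gamma$ is discrete, the number of possible $s_j$ for given $z_j,z_{j+1}$ is at most a constant $D$ independent of $T$. So the data $(z_0,\dots,z_J,s_0,\dots,s_{J-1})$ take at most $N(DN)^J$ values.

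If $y$ and $y'$ have the same data, then $g_j'g_j^{-1}=b^jg_0'g_0^{-1}b^{-j}$ for $0\leq j\leq J$. Since $b$ is diagonal, $\|g_j'g_j^{-1}-I_d\|$ is largest at $j=0$ or $j=J$. Given $\eta>0$, the $b$-orbits of $y$ and $y'$ therefore stay $\eta$-close up to time $J$ once $(g_0,g_J)$ and $(g_0',g_J')$ are close enough in the compact set $B\times B$, uniformly in $J$. Hence a $(J,\eta)$-separated subset of $Y$ has at most $C(\eta,T)(DN)^J$ points, and
\[
h_\nu(b)\leq h_{\mathrm{top}}(b|_Y)\leq\log(DN).
\]
Together with \eqref{Eq_entropy}, this gives $h_{\mu_T}(a)=d-1+O(1/T)$.
\end{rem}

\end{document}
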